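\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\typ}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
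\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A continuum limit of boson-induced lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $U(N)$ and $SU(N)$ lattice gauge theories induced by $N_b\geq N$ flavours of auxiliary bosons are shown to scale to the free Yang-Mills field at their critical point, in every dimension $d\geq 3$. This proves the free-field part of the conjecture of Budczies and Zirnbauer, in the whole conjectured range of $N_b$. The interacting non-abelian limit is not constructed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lattice gauge theories in which the gauge field gets its dynamics from auxiliary matter are attractive because the link variables enter the action linearly and can be integrated out. A well-known attempt is the model of Kazakov and Migdal \cite{KM}, which turned out to have an unwanted local symmetry. Budczies and Zirnbauer \cite{BZ} proposed a model without this defect. They place $N_b$ flavours of bosons on the boundary of every plaquette $p$. Integrating the bosons out gives the weight
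\be \prod_p |\det(1-\alpha U_p)|^{-2N_b} \label{BZ weight}\ee
where $U_p\in U(N)$ is the holonomy around $p$ and $\alpha\in(0,1)$ is a function of the boson mass. The continuum limit is to be taken as $\alpha\ra 1$, with $N_b$ \textit{fixed}.

In two dimensions the model is solvable. It gives Yang-Mills theory for $N_b\geq N+1$ and a different theory, of Cauchy type, for $N_b=N$ \cite{BZ} (cf. \cite{DN,LN} for general results on two-dimensional universality). For $d\geq 3$, Budczies and Zirnbauer conjectured that the critical model is in the Yang-Mills universality class whenever $N_b\geq N$; we follow the formulation in \cite[section 3]{BLW1}. Brandt, Lohmayer and Wettig extended the model to $SU(N)$ and gave perturbative and numerical evidence \cite{BLW1,BLW2}. We know of no rigorous result on its continuum limit for $d\geq 3$.

To see the difficulty, set $\ep=(1-\alpha)/\sqrt{\alpha}$ and $U_p=e^{i\ep F_p}$. As $\ep\ra 0$, the weight (\ref{BZ weight}) becomes, up to a constant,
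\be \prod_p \det(1+F_p^2)^{-N_b},\qquad F=\dd A \label{linear weight}\ee
For the Wilson and Villain actions the analogous substitution gives a Gaussian measure, which is the starting point of the weak coupling results in \cite{Gross,Ch1,Ch2}; cf. also \cite{Driver}. In (\ref{linear weight}) there is no small parameter left. It is a massless model of matrix-valued fields with a non-convex potential of logarithmic growth. Non-convex models of this kind can have several phases \cite{BK}, and a phase breaking the colour symmetry or the symmetry between the axes would contradict the conjecture.

In this paper we identify the scaling limit. Let $d\geq 3$, let the gauge group be $U(N)$ or $SU(N)$ and let $N_b\geq N$. We prove (theorem \ref{thm: main}) that when $\ep\ra 0$ and the lattice spacing $1/\ell$ tends to zero, with $\ell\leq \ep^{-\kappa}$ for a certain $\kappa>0$, the normalized curvature converges in law to the Gaussian field with the action
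\be \int_{\RR^d} \beta_0|F^0|^2+\beta_1|F^1|^2,\qquad F=\dd A \label{free action}\ee
Here $F^0$ and $F^1$ are the scalar and traceless parts of $F$, and $\beta_0,\beta_1$ are positive constants. The volume may be infinite and no subsequences are taken. In particular, no symmetry is broken in the limit, the correlation length diverges, and the Cauchy theory found for $N_b=N$ does not survive above two dimensions.

For $N=1$, the action (\ref{free action}) is that of Yang-Mills theory itself. For $N\geq 2$ it is the free limit of Yang-Mills theory, and so our result falls short of the strongest reading of the conjecture. We do not reach the much larger scales at which the non-abelian interaction is expected to become of order one ($\ell\sim\ep^{-2}$ for $d=3$).

The proof uses two sets of auxiliary fields. With the first set, (\ref{linear weight}) is a mixture of Gaussian measures, to which homogenization applies. For scalar gradient fields this method is due to Biskup and Spohn \cite{BSp}; cf. \cite{BrS} and the recent extension \cite{BCS}. It treats one ergodic phase at a time and does not say which phases occur. With the second set, the Fourier dual of (\ref{linear weight}) is a product of Wishart laws restricted to a linear subspace. The Wishart density is log-concave exactly when $N_b\geq N$. We use this to prove a concentration estimate of volume order, which rules out competing phases\footnote{For scalar fields with convex nearest neighbour potentials, uniqueness of the phase was proved by Sheffield \cite{Sheffield} by cluster swapping. That method uses the order on $\RR$.}. The derivation of concentration from the Pr\'ekopa-Leindler inequality goes back to Maurey \cite{Maurey}.

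\subsection{Logic of the proof}
\begin{enumerate}[(i)]
\item \label{step 1} In the linearized model (\ref{linear weight}) on a torus of side $R$, the auxiliary fields obey a law of large numbers, outside an event of probability $e^{-cR^d}$.
\item \label{step 2} By homogenization, the empirical law of the curvature at scale $\ell\leq R^{1/(4d)}$ is then close to (\ref{free action}), outside an event of probability $e^{-cR^{d-1/4}}$.
\item \label{step 3} In a box of side $R$, the gauge theory is dominated by the linearized model up to a boundary factor $e^{CR^{d-1}\log R}$. Hence the exceptional events are unlikely in the gauge theory too.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec: reminder} contains the definition of the model, the statement of the theorem and some background. In section \ref{sec: linearized} we introduce the linearized model and both sets of auxiliary fields. Sections \ref{sec: concentration}, \ref{sec: homogenization} and \ref{sec: to gauge theory} carry out steps (\ref{step 1}), (\ref{step 2}) and (\ref{step 3}) respectively. Section \ref{sec: examples} gives examples and consequences.

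\section*{Terminology, notations}

\textbf{Conventions.} Throughout, $d\geq 3$, the group $G$ is $U(N)$ or $SU(N)$, $D=\dim G>0$, and $s=N_b$ is a real number with $s\geq N$. Constants $C,c>0$ may depend on $d,G,s$ and on the test functions at hand.

\textbf{Matrices.} We denote by $\h$ the space of Hermitian $N\times N$ matrices, with $\langle X,Y\rangle=\tr XY$ and norm $|X|$, and by $\h_+$ the cone of positive definite ones. The operator norm is $\|\cdot\|$. We set $\g=\h$ for $U(N)$, and $\g$ is the traceless subspace for $SU(N)$. The splitting into scalar and traceless parts is $X=X^0+X^1$.

\textbf{Forms.} A $k$-form on $\ZZ^d$ or on $\TT_R=(\ZZ/R\ZZ)^d$ assigns an element of $\wedge^k\RR^d\otimes\g$ to each site. For a plaquette $p=(x;\mu<\nu)$ we write $F_p=F_{\mu\nu}(x)$. The differential $\dd$ is defined by forward differences, and $\dd^*$ is its adjoint. The same symbols are used on $\RR^d$, where $\Pi$ denotes the orthogonal projection of square integrable 2-forms to closed ones. For a function or form $f$ on $\RR^d$ we set
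$$f_\ell(x)=\ell^{-d/2}f(x/\ell),\qquad f_{\ell,y}(x)=f_\ell(x-y)$$

\textbf{Averages.} Lattice translations of configurations are denoted by $\tau_x$. A function $u$ of a configuration is \textit{local} if it depends on finitely many plaquettes. Its block average is $u^{(m)}=m^{-d}\sum_{x\in\{0,\ldots,m-1\}^d}u\circ\tau_x$.

\section{Induced gauge theory reminder}\label{sec: reminder}

\subsection{The model.}
Let $L$ be even and $0<\ep<1$. A gauge field on $\TT_L$ assigns $U_{x,\mu}\in G$ to each link, and
$$U_p=U_{x,\mu}U_{x+e_\mu,\nu}U_{x+e_\nu,\mu}^{-1}U_{x,\nu}^{-1}$$
Up to a constant, (\ref{BZ weight}) is $\prod_p w_{\ep,s}(U_p)$, where
$$w_{\ep,s}(U)=\det\left(1+\ep^{-2}(1-U)^*(1-U)\right)^{-s}\leq 1$$
We denote by $\PP$ the probability measure with density $Z_s^{-1}\prod_p w_{\ep,s}(U_p)$ w.r.t. the Haar measure, and by $\EE$ its expectation. We also set
$$w(X)=\det(1+X^2)^{-s},\qquad X\in\h$$

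\begin{prop}\label{prop: integrability}
For $s'\geq N-\frac14$ we have $\int_G w_{\ep,s'}(U)\,dU\leq C\ep^D$. Also, $\int_\g w(X)\,dX<\infty$.
\end{prop}

\begin{proof}
Use Weyl's integration formula. Let $e^{i\theta_j}$ be the eigenvalues of $U$ and $x_j=|1-e^{i\theta_j}|/\ep$. Since $(x_j+x_k)^2\leq(1+x_j^2)(1+x_k^2)$, the squared Vandermonde determinant is at most $\ep^{N(N-1)}\prod_j(1+x_j^2)^{N-1}$. The integrand is thus at most $\ep^{N(N-1)}\prod_j(1+x_j^2)^{-3/4}$, and each of the $\mathrm{rank}\,G$ integrations gives a factor $C\ep$. The same bound applies to the eigenvalues of $X\in\g$.
\end{proof}

\subsection{The continuum limit.}
Let $T_x$ be the product of link variables along the staircase path from $0$ to $x$, which goes first in direction $1$, then in direction $2$, etc. The curvature transported to the origin is
$$\FF_p=\frac{1}{2i\ep}\,T_x(U_p-U_p^{-1})T_x^{-1}\in\h,\qquad p=(x;\mu<\nu)$$
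A gauge transformation conjugates all the $\FF_p$ by the same element of $G$.

\begin{thm}\label{thm: main}
There are $\kappa>0$, depending only on $d$, and $\beta_0,\beta_1\in(0,\infty)$, depending only on $d,G,s$, with the following property. Let $\ep\ra0$ and $\ell\ra\infty$ with $\ell\leq\ep^{-\kappa}$, and let $L\geq 1/\ep$. Then for every smooth compactly supported $\g$-valued 2-form $f$ on $\RR^d$,
\be \EE\, e^{i\langle\FF,f_\ell\rangle}\ra \exp\left(-\frac14\int_{\RR^d}\frac{|\Pi f^0|^2}{\beta_0}+\frac{|\Pi f^1|^2}{\beta_1}\right) \label{main limit}\ee
\end{thm}

The r.h.s. is the characteristic functional of the field (\ref{free action}). By linearity in $f$, all finite-dimensional distributions converge.

\begin{rem}
There is no upper bound on $L$, and the observable in (\ref{main limit}) is bounded, continuous and local. Thus the theorem also holds for any infinite volume limits of $\PP$, taken at fixed $\ep$.
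\end{rem}

\subsection{Wishart integrals and convexity.}
The complex Wishart density is
$$\gamma(K)=\mathrm{const}\cdot(\det K)^{s-N}e^{-\tr K}\,\mathbf{1}_{K\in\h_+}$$
Since $s\geq N$, it is bounded and log-concave. Its Laplace transform is $\int e^{-\tr KZ}\gamma(K)\,dK=\det(1+Z)^{-s}$. Taking $Z=X^2$ and $Z=\pm iX$, we get
\be w(X)=\int e^{-\tr \Phi X^2}\gamma(\Phi)\,d\Phi=\iint e^{i\langle X,K^+-K^-\rangle}\gamma(K^+)\gamma(K^-)\,dK^+dK^- \label{two representations}\ee

\textit{The Pr\'ekopa-Leindler inequality \cite{Prekopa}.} If non-negative integrable functions on a Euclidean space satisfy $h(\frac{x+y}{2})^2\geq f_0(x)f_1(y)$ for all $x,y$, then $(\int h)^2\geq\int f_0\int f_1$. By Dubuc's theorem \cite{Dubuc}, if equality holds and the integrals are positive, then $f_1$ is a.e. a constant multiple of a translate of $f_0$.

We will also use the bounded differences inequality and the concentration inequality for Lipschitz functions of a Gaussian vector, cf. \cite{BLM}.

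\section{The linearized model and its auxiliary fields}\label{sec: linearized}

Let $R$ be large, let $n=\binom d2R^d$ be the number of plaquettes of $\TT_R$, and let $\VV\subset\h^n$ be the space of exact $\g$-valued 2-forms on $\TT_R$. For $\Phi=(\Phi_p)\in\h_+^n$ set
$$a_p(X)=\tr\Phi_pX^2,\qquad a(F)=\sum_p a_p(F_p)$$
The sum restricted to a set $S$ of plaquettes is denoted by $a_S(F)$.

\begin{definition}
The \textit{linearized model} is the probability measure $\nu_R$ on $\VV\times\h_+^n$ with density proportional to $e^{-a(F)}\prod_p\gamma(\Phi_p)$.
\end{definition}

By (\ref{two representations}), the marginal density of $F$ is proportional to $\prod_pw(F_p)$. It is integrable by proposition \ref{prop: integrability}, since a subset of the $F_p$ can be used as coordinates on $\VV$. The measure $\nu_R$ is invariant under all lattice symmetries and under conjugation by $G$. Given $\Phi$, the field $F$ is Gaussian:
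\be \nu_R\left(e^{i\langle F,f\rangle}\,\big|\,\Phi\right)=e^{-v(f)/4},\qquad v(f)=\sup_{Y\in\VV}\left(2\langle Y,f\rangle-a(Y)\right) \label{variance}\ee
Note that $\sqrt{v(f)}=\sup\{\langle Y,f\rangle: Y\in\VV,\ a(Y)\leq1\}$ is a seminorm in $f$.

\subsection{Bounds on the conductances.}
We call the matrices $\Phi_p$ the \textit{conductances}.

\begin{prop}\label{prop: one plaquette}
Conditionally on any collection of the other conductances, the eigenvalues $\lambda_j$ of $\Phi_p$ have joint density at most $C\prod_j\lambda_j^{-1/2}e^{-\lambda_j/2}$, with $C$ independent of $R$.
\end{prop}

\begin{proof}
It suffices to condition on all the other conductances. The conditional density of $\Phi_p$ is proportional to $\gamma(\Phi_p)I(\Phi_p)$, where $I=\int_\VV e^{-a(F)}dF$ is a decreasing function of $\Phi_p$. In particular, the normalizing integral is at least $I(1)\int_{\Phi\leq1}\gamma$.

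Let $\Phi'$ be obtained from $\Phi_p$ by replacing $\lambda_j$ with $\lambda_j'=\min(\lambda_j,1)$. The form $\tr\Phi'X^2$ is given by an operator $0<b\leq1$ on $\h$ with eigenvalues $(\lambda_j'+\lambda_k')/2$, $1\leq j,k\leq N$. Let $Q$ be the operator of the form $a$ on $\VV$ with $\Phi'$ in place of $\Phi_p$, and let $T:\VV\ra\h$ be the evaluation at $p$. Since $Q\geq T^*bT$, we have $TQ^{-1}T^*\leq b^{-1}$. Therefore
$$\frac{I(\Phi_p)^2}{I(1)^2}\leq\frac{I(\Phi')^2}{I(1)^2}=\det\left(1+(1-b)^{1/2}TQ^{-1}T^*(1-b)^{1/2}\right)\leq\frac1{\det b}$$
So the density of the eigenvalues is at most
$$C\prod_j\lambda_j^{s-N}e^{-\lambda_j}(\lambda_j')^{-1/2}\prod_{j<k}\frac{(\lambda_j-\lambda_k)^2}{\lambda_j'+\lambda_k'}$$
Each factor of the last product is at most $(1+\lambda_j+\lambda_k)^2$, which gives the claim.
\end{proof}

This bound does not make $\Phi_p^{-1}$ integrable. We compensate by using the Bianchi identity to go around a weak plaquette, as one goes around weak bonds in scalar conductance models, cf. \cite{MO}. Denote by $B(p)$ the set of plaquettes within distance $4$ of $p$.

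\begin{prop}\label{prop: resistance}
There are positive continuous functions $r_p$ of $\Phi|_{B(p)}$, covariant under translations, such that:
\begin{enumerate}[(i)]
\item \label{resistance i} The probability that $r_p>t$ is at most $Ct^{-(d+1)/2}$, also conditionally on the conductances outside $B(p)$.
\item \label{resistance ii} If a 2-form $Y$ is closed in $B(p)$, then $|Y_p|^2\leq C\,r_p\,a_{B(p)}(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct disjoint sets $S_1,\ldots,S_{d+1}\subset B(p)$ such that $Y_p=\sum_{q\in S_j}\pm Y_q$ for every closed $Y$. Take $\{p\}$ itself and, for each of the $2(d-2)$ three-dimensional cubes containing $p$, its other five faces. This gives $2d-3$ sets, which suffices for $d\geq4$. For $d=3$, let $c,c'$ be the two cubes containing $p$. For the fourth set take the boundary of the union of $c$ with its five neighbours other than $c'$, and remove $p$.

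Set $r_p=\min_j\max_{q\in S_j}\|\Phi_q^{-1}\|$. Item (\ref{resistance ii}) follows from $|X|^2\leq\|\Phi_q^{-1}\|\,a_q(X)$. If $r_p>t$, each $S_j$ contains a conductance with an eigenvalue below $1/t$. Applying proposition \ref{prop: one plaquette} $d+1$ times gives (\ref{resistance i}).
\end{proof}

By the Cauchy-Schwarz inequality, if $Y$ is closed in a region $W$ containing $B(p)$ for all $p$ in the support of $f$, then
\be |\langle Y,f\rangle|^2\leq C\,a_W(Y)\sum_pr_p|f_p|^2;\qquad\mbox{hence}\quad v(f)\leq C\sum_pr_p|f_p|^2 \label{coercivity}\ee
In particular, $\nu_R(|F_p|^2)\leq C$.

\subsection{The dual model.}
Let $\VV^\perp$ be the orthogonal complement of $\VV$ in $\h^n$ and set
$$\WW=\{K=(K_p^+,K_p^-)_p\in\h^{2n}\;|\;K^+-K^-\in\VV^\perp\}$$

\begin{definition}
The \textit{dual model} is the log-concave probability measure $\hat\nu_R$ on $\WW$ with density proportional to $\prod_p\gamma(K_p^+)\gamma(K_p^-)$.
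\end{definition}

\begin{prop}\label{prop: duality}
There is a probability kernel $k(d\Phi\,|\,E)$ from $\h$ to $\h_+$, continuous in $E$ in total variation, with the following property. If $K$ has law $\hat\nu_R$ and the $\Phi_p$ are then sampled independently from $k(\cdot\,|\,K_p^+-K_p^-)$, then $\Phi$ has the same law as under $\nu_R$.
\end{prop}

\begin{proof}
Let $\rho_\Phi$ be the Gaussian density on $\h$ with Fourier transform $e^{-\tr\Phi X^2}$. It is bounded by
$$\rho_\Phi(0)=\mathrm{const}\cdot\prod_j\lambda_j^{-1/2}\prod_{j<k}(\lambda_j+\lambda_k)^{-1}$$
which is integrable against $\gamma(\Phi)d\Phi$, as in the proof of proposition \ref{prop: one plaquette}. Hence $\rho(E)=\int\rho_\Phi(E)\gamma(\Phi)d\Phi$ is positive and continuous, and $k(d\Phi\,|\,E)=\rho_\Phi(E)\gamma(\Phi)d\Phi/\rho(E)$ is continuous in total variation.

By (\ref{two representations}), $\rho$ is the density of the difference of two independent Wishart matrices. So under $\hat\nu_R$ the field $E=K^+-K^-$ has density proportional to $\prod_p\rho(E_p)$ on $\VV^\perp$. The resulting density of $\Phi$ is proportional to
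$$\prod_p\gamma(\Phi_p)\int_{\VV^\perp}\prod_p\rho_{\Phi_p}(E_p)\,dE=\mathrm{const}\cdot\prod_p\gamma(\Phi_p)\int_\VV e^{-a(F)}dF$$
by Fourier inversion on $\VV$.
\end{proof}

By homogeneity, $\sum_p\tr(K_p^++K_p^-)$ has the Gamma distribution with parameter $\dim\WW+2nN(s-N)\leq2nNs$. Therefore, for a suitable $C$,
\be \hat\nu_R(\KK_R)\geq1-e^{-n},\qquad \KK_R=\Big\{K\in\WW\cap\h_+^{2n}\;\Big|\;\sum_p\tr(K_p^++K_p^-)\leq Cn\Big\} \label{tightness}\ee

\section{Concentration}\label{sec: concentration}

\subsection{Integrating out one cube.}
For $s=N$ the logarithm of the density of $\hat\nu_R$ is linear on its support. Strict convexity appears after a partial integration. For a three-dimensional cube $c$, let $K_c\in\h^{12}$ be the collection of the $K_p^\pm$ on its faces, and let $\sigma_p=\pm1$ be the incidence signs. Set
$$\MM=\{(H_p^\pm)_{p\subset c}\;|\;H_p^+-H_p^-=\sigma_pH\mbox{ for some }H\in\h\}\subset\h^{12}$$
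Since exact forms are closed, extension by zero embeds $\MM$ into $\WW$; call the image $\MM_c$. For $y\in\MM^\perp\subset\h^{12}$ define
$$g(y)=\int_\MM\gamma^{\otimes12}(y+z)\,dz$$

\begin{prop}\label{prop: strict}
The function $g$ is positive and continuous, and
$$j(y,y')=\log g\Big(\frac{y+y'}2\Big)-\frac12\log g(y)-\frac12\log g(y')$$
is positive for $y\neq y'$. For bounded continuous $u$, the function
$$\bar u(y)=g(y)^{-1}\int_\MM u(y+z)\gamma^{\otimes12}(y+z)\,dz$$
is continuous.
\end{prop}

\begin{proof}
Up to a constant, $g(y)=\int_\h\prod_{p\subset c}\rho(y_p^+-y_p^-+\sigma_pH)\,dH$, which is positive and finite. By the Pr\'ekopa-Leindler inequality $g$ is log-concave, hence continuous.

Consider the open convex set $\Omega_y=\{z\in\MM\;|\;y+z\in\h_+^{12}\}$. We claim that its projection to the $i$-th of the twelve coordinates is $\h_+-y_i$. Indeed, prescribe any positive values of $y+z$ on one face. This determines $H$. On each of the other faces only the difference of the two matrices is then prescribed, and both can be chosen positive.

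If $j(y,y')=0$, Dubuc's theorem gives $\Omega_{y'}=\Omega_y-z$ for some $z\in\MM$. Projecting, we get $\h_+-y_i'=\h_+-y_i-z_i$ for all $i$. Thus $y'-y=z\in\MM\cap\MM^\perp=0$.

Finally, $\MM$ contains $(1,\ldots,1)$, so $y+z$ lies on the boundary of $\h_+^{12}$ only if $z$ lies on the boundary of $\Omega_y$, a null set. Hence the probability densities $\gamma^{\otimes12}(y'+z)/g(y')$ converge a.e. as $y'\ra y$, and Scheff\'e's lemma gives the continuity of $\bar u$.
\end{proof}

\subsection{Thick sets.}
In this subsection $R\ra\infty$ along an arbitrary sequence. Call a sequence of events \textit{thick} if their probabilities are at least $e^{-o(n)}$. Consider two families $(y_i)$, $(y_i')$ of $O(n)$ vectors with $\sum_i(|y_i|+|y_i'|)=O(n)$. Call them \textit{close} if for every $\delta>0$ we have $|y_i-y_i'|>\delta$ for only $o(n)$ indices.

Since all but $O(n/t)$ of the vectors have norm at most $t$, compactness gives two facts. First, the families are close if $\sum_ij(y_i,y_i')=o(n)$, for any continuous $j\geq0$ vanishing only on the diagonal. Second, if they are close, then $\sum_i|u(y_i)-u(y_i')|=o(n)$ for every bounded continuous $u$. The same holds for translates of a bounded continuous local function.

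\begin{prop}\label{prop: thick}
If $A,A'\subset\KK_R$ are thick for $\hat\nu_R$, there are $K\in A$ and $K'\in A'$ which are close.
\end{prop}

\begin{proof}
Set
$$\Psi(K)=\sum_p\psi(K_p),\qquad\psi(K_p)=-\tr(1+K_p^+)^{-1}-\tr(1+K_p^-)^{-1}$$
The function $\psi$ is bounded, continuous and strictly concave on the closure of $\h_+^2$. We first show that there are numbers $\Psi_R$ such that for every $\delta>0$ and large $R$,
\be \hat\nu_R(|\Psi-\Psi_R|>\delta n)\leq e^{-c(\delta)n} \label{Psi concentration}\ee

Assign to each plaquette a cube containing it. Split the cubes into a bounded number of classes, so that cubes of the same class have no common faces. It suffices to prove (\ref{Psi concentration}) for $S=\sum_cu_c(K_c)$, where $c$ runs over one class and the $u_c$ belong to a fixed finite set of bounded continuous functions.

Project $\hat\nu_R$ orthogonally along $\bigoplus_c\MM_c$. The image has density $\varrho$ proportional to $\prod_cg(y_c)$ times the Wishart densities of the remaining plaquettes, where $y_c\in\MM^\perp$ is the projection of $K_c$. Given the projection $y$, the $K_c$ are independent. So, up to an exponentially small probability, $S$ is within $\delta n$ of $\bar S(y)=\sum_c\bar u_c(y_c)$.

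Suppose that deviations of $\bar S$ from its median $S_R$ by $\delta n$ are not exponentially unlikely, say the upward ones. Then along a subsequence both $A_0=\{\bar S>S_R+\delta n\}$ and $A_1=\{\bar S\leq S_R\}$ are thick. By (\ref{tightness}) they stay thick if we also require $\sum_c|y_c|\leq Cn$. We have
$$\varrho\Big(\frac{y+y'}2\Big)\geq e^{\sum_cj(y_c,y_c')}\sqrt{\varrho(y)\varrho(y')}$$
If $J$ is the infimum of the exponent over $A_0\times A_1$, the Pr\'ekopa-Leindler inequality gives $1\geq e^{2J}\int_{A_0}\varrho\int_{A_1}\varrho$. Thus $J=o(n)$, and by proposition \ref{prop: strict} there are close $y\in A_0$, $y'\in A_1$. Then $\bar S(y)-\bar S(y')=o(n)$, a contradiction. This proves (\ref{Psi concentration}).

Now let $\mu=\min(\hat\nu_R(A),\hat\nu_R(A'))$. By (\ref{Psi concentration}) and thickness, there are $\delta_R\ra0$ such that the event $|\Psi-\Psi_R|>\delta_Rn$ has probability less than $\mu/4$. Replace $A,A'$ by compact subsets of probability at least $\mu/2$ which avoid this event. By log-concavity, $(A+A')/2$ has probability at least $\mu/2$, so it also contains a point outside this event. For the corresponding $K\in A$ and $K'\in A'$,
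$$\sum_p\left(\psi\Big(\frac{K_p+K_p'}2\Big)-\frac{\psi(K_p)+\psi(K_p')}2\right)\leq2\delta_Rn$$
By strict concavity, $K$ and $K'$ are close.
\end{proof}

\subsection{The law of large numbers for the conductances.}

\begin{prop}\label{prop: LLN}
Let $u$ be a bounded continuous local function of $\Phi$ and let $\delta>0$. There is $c>0$ such that for all large $R$ and all coefficients $|b_x|\leq1$,
\be \nu_R\left(\Big|\sum_{x\in\TT_R}b_x\big(u(\tau_x\Phi)-\nu_R(u)\big)\Big|>\delta R^d\right)\leq e^{-cR^d} \label{LLN}\ee
\end{prop}

\begin{proof}
Sample $\Phi$ as in proposition \ref{prop: duality}. The conditional expectation $\tilde u(K)$ of $u$ is a bounded continuous local function. By the bounded differences inequality, $\sum_xb_xu(\tau_x\Phi)$ is within $\delta R^d/4$ of $\tilde S=\sum_xb_x\tilde u(\tau_xK)$, up to probability $2e^{-cR^d}$.

The sum $\tilde S$ is within $\delta R^d/8$ of its median up to an exponentially small probability, uniformly in $b$. Otherwise, for some sequence of $R$ and $b$, we would have two thick subsets of $\KK_R$ on which the values of $\tilde S$ differ by at least $\delta R^d/8$. This contradicts proposition \ref{prop: thick}. Since $|\tilde S|\leq CR^d$, the median is then within $\delta R^d/4$ of the mean for large $R$, and (\ref{LLN}) follows.
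\end{proof}

By proposition \ref{prop: one plaquette}, the laws of $\Phi$ under $\nu_R$, extended periodically to $\ZZ^d$, are tight. Let $\sP$ be any limit point and $\sE$ its expectation. It is invariant under lattice symmetries and conjugation. Under $\sP$, the variable $\tr\Phi_p$ has all moments and $r_p$ has all moments of order less than $(d+1)/2$.

\begin{prop}\label{prop: ergodic}
The measure $\sP$ is ergodic under translations.
\end{prop}

\begin{proof}
Take $u,\delta,c$ as in proposition \ref{prop: LLN} and any $m$ with $m^{-d}\log2<c$. Place $\lfloor R/m\rfloor^d$ disjoint blocks of side $m$ in $\TT_R$. Sum (\ref{LLN}) over all $b$ which equal $\pm1$ on each block and vanish elsewhere. We find that, with probability tending to $1$, the sum of $m^d|u^{(m)}-\nu_R(u)|$ over the blocks is at most $\delta R^d$. All blocks have the same law, so $\sE|u^{(m)}-\sE u|\leq\delta$. Thus the ergodic averages of a dense set of functions converge to constants.
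\end{proof}

\section{Homogenization}\label{sec: homogenization}

We follow the classical method of correctors and compensated compactness, cf. \cite{JKO}. The details are given because our coefficients are degenerate and we need a bound on the probability of failure.

\subsection{The effective action.}
Let $a_0$ be the sum of the $a_p$ over the plaquettes based at the origin. For a constant 2-form $\xi$ set
\be \bar a(\xi)=\inf_\chi\sE\,a_0(\xi+\dd\chi) \label{abar}\ee
where $\chi$ runs over 1-forms $\chi(x)=\chi_0(\tau_x\Phi)$ with $\chi_0$ bounded, continuous and local.

The infimum is attained at an element $h^\xi$ of the closure of $\{\xi+\dd\chi\}$ in the Hilbert space of stationary 2-forms with squared norm $\sE\,a_0$. It depends linearly on $\xi$, so $\bar a$ is a quadratic form. The form $\xi+\dd\chi$ is closed and has mean $\xi$, so proposition \ref{prop: resistance} gives $|\xi|^2\leq C\bar a(\xi)$.

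The space $\wedge^2\RR^d$ is absolutely irreducible under signed permutations of the axes, and so is the space of traceless Hermitian matrices under conjugation. By the symmetries of $\sP$,
\be \bar a(\xi)=\beta_0|\xi^0|^2+\beta_1|\xi^1|^2,\qquad\beta_0,\beta_1\in(0,\infty) \label{isotropy}\ee
For the moment these constants may depend on $\sP$. We write $\bar a^{-1}(\zeta)=|\zeta^0|^2/\beta_0+|\zeta^1|^2/\beta_1$ for the inverse form.

\textit{The cell problem.} Fix a smooth function $0\leq\varphi\leq1$ with compact support in $(0,1)^d$. Let $\varphi^m(x)=\varphi(x/m)$ and $Q=\{0,\ldots,m\}^d$. For a constant 2-form $\zeta$ set
$$\NN_m(\zeta)=\sup\{2\langle Y,\varphi^m\zeta\rangle-a_Q(Y)\;|\;Y\mbox{ closed in }Q\}$$
This is a quadratic form in $\zeta$, continuous and local in $\Phi$. For large $m$, (\ref{coercivity}) gives
\be \NN_m(\zeta)\leq C|\zeta|^2\sum_{p\subset Q}r_p \label{cell bound}\ee

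\begin{prop}\label{prop: cell}
For every $\eta>0$ and all large $m$, we have $m^{-d}\,\sE\,\NN_m(\zeta)\leq\bar a^{-1}(\zeta)+\eta|\zeta|^2$ for all $\zeta$.
\end{prop}

\begin{proof}
By (\ref{cell bound}), the forms $m^{-d}\NN_m$ are uniformly integrable. So it suffices to fix $\zeta$ and to prove $m^{-d}\NN_m(\zeta)\leq\bar a^{-1}(\zeta)+o(1)$ in probability.

Let $\xi=\zeta^0/\beta_0+\zeta^1/\beta_1$ and $h=h^\xi$. Define the stationary 2-form $J$ by $\langle J_p,X\rangle=a_p(h_p,X)$ for $X\in\g$, using the bilinear form of $a_p$. Since $|J_p|^2\leq a_p(h_p)\tr\Phi_p$, it has all moments of order less than $2$. Minimality of $h$ means that $\sE\langle J(0),\dd\chi(0)\rangle=0$ for all $\chi$, and hence $\dd^*J=0$ almost surely. Also,
$$\langle\sE J(0),\xi'\rangle=\sE\,a_0(h,\xi')=\sE\,a_0(h,h^{\xi'})=\langle\zeta,\xi'\rangle$$
So $W=J-\zeta$ is stationary, co-closed and has mean zero.

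Let $Y$ be closed in $Q$ with $a_Q(Y)\leq m^d$. By the Cauchy-Schwarz inequality and the ergodic theorem,
$$m^{-d}\langle Y,\varphi^mJ\rangle\leq(m^{-d}a_Q(h))^{1/2}\ra\bar a(\xi)^{1/2}=\bar a^{-1}(\zeta)^{1/2}$$
The supremum of $m^{-d}\langle Y,\varphi^m\zeta\rangle$ over such $Y$ is $(m^{-d}\NN_m(\zeta))^{1/2}$. It remains to show that
\be \sup_Y\,m^{-d}|\langle Y,\varphi^mW\rangle|\ra0\quad\mbox{in probability} \label{div-curl}\ee

Write $\|z\|_q=(m^{-d}\sum_{x\in Q}|z(x)|^q)^{1/q}$. Set $t=\frac d2+\frac14$, $\frac1q=\frac12+\frac1{2t}$ and $\frac1{q'}=\frac12-\frac1{2t}$. By proposition \ref{prop: resistance} and H\"older's inequality, the restriction of $Y$ to the sites at distance more than $5$ from $\partial Q$ has $q$-norm at most $C\|r\|_t^{1/2}$. This bound is tight, since $t<(d+1)/2$.

Take a smooth cutoff $\tilde\varphi$ with compact support in $(0,1)^d$, equal to $1$ on the support of $\varphi$. Set $Y'=\tilde\varphi^mY$. Since $Y$ is closed,
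$$\|Y'\|_q+m\|\dd Y'\|_q\leq C\|r\|_t^{1/2}$$
The operator $\dd\dd^*+\dd^*\dd$ on $\ZZ^d$ acts on each component as the lattice Laplacian. Let $\Gamma$ be its Green function. The asymptotics $\Gamma(x)=c|x|^{2-d}+O(|x|^{-d})$ \cite[theorem 4.3.1]{LL} gives $|\nabla^k\Gamma(x)|\leq C(1+|x|)^{2-d-k}$ for $k=1,2$. We have
$$\langle Y,\varphi^mW\rangle=\langle\dd Y',\dd\,\Gamma*(\varphi^mW)\rangle+\langle Y',\dd\,\Gamma*\dd^*(\varphi^mW)\rangle$$
In $\dd^*(\varphi^mW)$ the difference falls on $\varphi^m$, because $\dd^*W=0$. Thus both terms are bounded by a finite sum of expressions $Cm^d\|r\|_t^{1/2}\|u\|_{q'}$, where
$$u=m^{-1}\nabla\Gamma*(\omega z)$$
Here $z$ is a shifted component of $W$, and $\omega$ is a deterministic function supported in $Q$ with $|\omega|+m|\nabla\omega|\leq C$.

Since $\frac1{q'}>\frac12-\frac1d$, we can choose $1<q_0<2$ and $q_1>q'$ with $\frac1{q_1}>\frac1{q_0}-\frac1d$. Young's inequality gives $\|u\|_{q_1}\leq C\|z\|_{q_0}$, which is tight.

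Next, write $u(x)=\sum_yk_x(y)z(y)$. For $x\in Q$ we have $\sum_y|k_x(y)|\leq C$ and $\sum_y|\nabla k_x(y)|\leq Cm^{-1}\log m$. Replacing $z$ by its average over a block of side $j$, we get
$$\sE|u(x)|\leq C\,\sE|z^{(j)}|+C_j\,m^{-1}\log m$$
By ergodicity, $\sE|z^{(j)}|\ra0$ as $j\ra\infty$. Hence $\|u\|_1\ra0$ in probability. By interpolation $\|u\|_{q'}\ra0$ in probability, which proves (\ref{div-curl}).
\end{proof}

\subsection{Typical windows.}
For the rest of this section we fix sequences $R\ra\infty$, $\ell\ra\infty$ with $R\geq\ell^{4d}$, along which the law of $\Phi$ converges to $\sP$. Note that $(R/\ell)^d\geq R^{d-1/4}$.

\begin{definition}
A sequence of events is \textit{negligible} if their $\nu_R$-probabilities are eventually at most $e^{-cR^{d-1/4}}$ for some $c>0$. For random variables $S_x$, $x\in\TT_R$, and a number $S$, we write $S_x\typ S$ if for every $\delta>0$ the event
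$$\#\{x:|S_x-S|>\delta\}>\delta R^d$$
is negligible.
\end{definition}

This convergence is preserved by continuous functions of finitely many families. Call a continuous local function of $\Phi$ \textit{tame} if its absolute value is at most $C(1+\sum_p(r_p+\tr\Phi_p))$, with the sum over a finite set of plaquettes.

\begin{prop}\label{prop: windows}
For $u$ tame and $\omega$ a continuous compactly supported function on $\RR^d$,
$$S_x=\ell^{-d}\sum_y\omega(y/\ell)\,u(\tau_{x+y}\Phi)\typ\sE u\int\omega$$
\end{prop}

\begin{proof}
Let $u$ be bounded. Replacing $u$ by $u^{(m)}$, for $m$ fixed, changes $S_x$ by $o(1)$ uniformly. Hence
$$R^{-d}\sum_x\Big|S_x-\sE u\int\omega\Big|\leq o(1)+CR^{-d}\sum_x|u^{(m)}(\tau_x\Phi)-\sE u|$$
Choose $m$ so that $\sE|u^{(m)}-\sE u|$ is small, and apply proposition \ref{prop: LLN} to the function $|u^{(m)}-\sE u|$. The r.h.s. is then arbitrarily small outside a negligible event, and Markov's inequality gives the claim.

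For tame $u$, truncate it at $\pm t$. Call $x$ bad if the truncation changes $S_x$ by more than $\delta$. This event depends on the conductances in a window of side $C\ell$ around $x$. By propositions \ref{prop: one plaquette} and \ref{prop: resistance}, the expectation of $(|u|-t)_+$, conditionally on the conductances outside a fixed neighbourhood of the origin, tends to zero uniformly as $t\ra\infty$. So for $t$ large, $x$ is bad with probability at most $\delta/4$, conditionally on everything outside its window.

Split $\TT_R$ into $k\leq C\ell^d$ classes, each with pairwise disjoint windows, and let $Z$ be the number of bad sites. H\"older's inequality over the classes, and successive conditioning within each class, give $\nu_R(e^{Z/k})\leq e^{\delta R^d/(2k)}$. Therefore $\nu_R(Z>\delta R^d)\leq e^{-\delta R^d/(2k)}$, which is negligible. Finally, the truncation changes $\sE u$ by $o(1)$ as $t\ra\infty$.
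\end{proof}

For a smooth compactly supported 2-form $f$ set $\sigma(f)=\int\bar a^{-1}(\Pi f)$. By (\ref{isotropy}) and the Hodge decomposition of $L^2$ forms on $\RR^d$,
\be \sigma(f)=\sup_B\int\left(2\langle\dd B,f\rangle-\bar a(\dd B)\right)=\inf_H\int\bar a^{-1}(f-\dd^*H) \label{sigma}\ee
where $B$ and $H$ run over smooth compactly supported 1-forms and 3-forms respectively.

\begin{prop}\label{prop: variance}
We have $v(f_{\ell,x})\typ\sigma(f)$.
\end{prop}

\begin{proof}
We write the formulae for $x=0$; for other $x$, translate the deterministic test functions. Call a 2-form a \textit{remainder} if it is $O(\ell^{-1-d/2})$ and is supported in a window of side $C\ell$. For a remainder $e$, proposition \ref{prop: windows} and (\ref{coercivity}) give $a(e)\typ0$ and $v(e)\typ0$. Fix $\eta>0$.

\textit{Lower bound.} Let $\xi_i$ be a basis of constant 2-forms. Approximating the $h^{\xi_i}$, choose $\chi_i$ as in (\ref{abar}) such that
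$$\sE\,a_0\Big(\sum_ib^i(\xi_i+\dd\chi_i)\Big)\leq\bar a(\xi)+\eta|\xi|^2\qquad\mbox{for all }\xi=\sum_ib^i\xi_i$$
Given $B$, write $\dd B=\sum_ib^i\xi_i$, now with smooth functions $b^i$, and set
$$Y=\dd\Big(\ell B_\ell+\sum_ib^i_\ell\chi_i\Big)\in\VV$$
Up to a remainder, $Y=\sum_ib_\ell^i(\xi_i+\dd\chi_i)$. Since $\sE\,\dd\chi_i=0$, proposition \ref{prop: windows} shows that $2\langle Y,f_\ell\rangle-a(Y)$ converges in the sense of $\typ$ to a number which is at least
$$\int\left(2\langle\dd B,f\rangle-\bar a(\dd B)-\eta|\dd B|^2\right)$$
By (\ref{variance}) and (\ref{sigma}), this gives the lower bound.

\textit{Upper bound.} Let $f'=f-\dd^*H$. The form $f_\ell-f_\ell'$ equals $\dd^*(\ell H_\ell)$, which is orthogonal to $\VV$, plus a remainder. So it suffices to bound $v(f_\ell')$.

Let $Y\in\VV$. Apply the definition of $\NN_m$ in each translate $y+Q$, with $\zeta=f_\ell'(y)$, and sum over $y$. A plaquette lies in at most $(m+1)^d$ translates of $Q$. Hence
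$$2\langle Y,\tilde f\rangle-a(Y)\leq(m+1)^{-d}\sum_y\NN_m(f_\ell'(y))(\tau_y\Phi)$$
where
$$\tilde f=(m+1)^{-d}\sum_y\varphi^m(\cdot-y)f_\ell'(y)$$
The r.h.s. of the inequality is thus an upper bound for $v(\tilde f)$. By (\ref{cell bound}), the coefficients of $\NN_m$ are tame. By propositions \ref{prop: windows} and \ref{prop: cell}, for $m$ fixed and large, this bound converges in the sense of $\typ$ to a number which is at most $\int(\bar a^{-1}(f')+\eta|f'|^2)$.

Up to a remainder, $\tilde f=c_mf_\ell'$, where $c_m\ra\int\varphi$ as $m\ra\infty$. We can take $\int\varphi$ arbitrarily close to $1$ and $\eta$ arbitrarily small. The infimum over $H$ in (\ref{sigma}) gives the upper bound.
\end{proof}

\begin{prop}\label{prop: empirical}
For every $\delta>0$, the following event is negligible:
$$\Big|R^{-d}\sum_{x\in\TT_R}e^{i\langle F,f_{\ell,x}\rangle}-e^{-\sigma(f)/4}\Big|>\delta$$
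\end{prop}

\begin{proof}
Let $X(\Phi)$ be the set of sites $x$ with $|v(f_{\ell,x})-\sigma(f)|\leq\eta$ and $\sum_pr_p|(f_{\ell,x})_p|^2\leq C_0$. By propositions \ref{prop: windows} and \ref{prop: variance}, for a suitable $C_0$ it contains all but $\eta R^d$ sites, outside a negligible event.

Condition on such a $\Phi$ and set $S(F)=R^{-d}\sum_{x\in X(\Phi)}e^{i\langle F,f_{\ell,x}\rangle}$. By (\ref{variance}), the conditional mean of $S$ is within $2\eta$ of $e^{-\sigma(f)/4}$. A plaquette lies in $O(\ell^d)$ windows, so (\ref{coercivity}) gives, for $Y\in\VV$,
$$|S(F+Y)-S(F)|^2\leq R^{-d}\sum_{x\in X(\Phi)}|\langle Y,f_{\ell,x}\rangle|^2\leq C(\ell/R)^da(Y)$$
By Gaussian concentration, $S$ deviates from its conditional mean by more than $\eta$ with probability at most $4e^{-c\eta^2(R/\ell)^d}$. Take $\eta=\delta/4$.
\end{proof}

\section{From the linearized model to the gauge theory}\label{sec: to gauge theory}

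\subsection{Large plaquettes.}

\begin{prop}\label{prop: chessboard}
For $L\geq1/\ep$ and $t\geq1$, we have $\PP(\|U_p-1\|>\ep t)\leq C\,t^{-2^{1-d}}$.
\end{prop}

\begin{proof}
Conditionally on the links in a pair of opposite lattice hyperplanes, the two halves of the torus are independent, and their laws are mirror images of each other. So $\PP$ is reflection positive for reflections through sites, and the chessboard estimate applies (\cite{FILS}, cf. \cite[theorem 5.8]{Biskup}). It says that an event depending on one unit hypercube has probability at most $P^{1/L^d}$, where $P$ is the probability that its reflected copies occur in all hypercubes.

In our case these copies say that $2^{2-d}L^d$ given plaquettes satisfy $\|U_p-1\|>\ep t$. On each of them $w_{\ep,1/4}(U_p)\leq t^{-1/2}$. Hence
$$P\leq t^{-2^{1-d}L^d}\,Z_{s-1/4}/Z_s$$

To bound $Z_{s-1/4}$, keep only the plaquettes which contain the direction $1$ and lie between the slices $x_1=0$ and $x_1=L-1$. Integrate over the links in the slices $x_1=L-1,\ldots,1$, in this order. By proposition \ref{prop: integrability},
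$$Z_{s-1/4}\leq(C\ep^D)^{(d-1)(L^d-L^{d-1})}$$
To bound $Z_s$, gauge a spanning tree to $1$ and restrict the other links to the $\ep$-neighbourhood of $1$. This gives
$$Z_s\geq c^{L^d}(c\ep^D)^{(d-1)L^d+1}$$
Thus $(Z_{s-1/4}/Z_s)^{1/L^d}\leq C\ep^{-Dd/L}$, which is bounded for $L\geq1/\ep$.
\end{proof}

\subsection{Comparison in a box.}
Set $k_0=2^dd$ and $k_1=3k_0+9+d$. Assume that $R$ is large and
\be \ep R^{k_1}\leq1,\qquad L\geq1/\ep \label{range}\ee
Put $M=R^{k_0+3}$, so that $\ep M^3R^d\leq1$. Consider the boxes $\Lambda=\{0,\ldots,R-1\}^d$ and $\Lambda'=\{-1,\ldots,R\}^d$ in $\TT_L$. Let $\GG$ be the event that $\|U_p-1\|\leq\ep R^{k_0}$ for all $p\subset\Lambda'$. By proposition \ref{prop: chessboard},
\be \PP(\GG)\geq1-CR^{-d} \label{good event}\ee

As in \cite{Ch1}, we use the axial gauge in a box, where the links of the staircase paths from the corner are set to $1$. Every other link is then a product of $O(R)$ plaquette holonomies. So on $\GG$, in the axial gauge of $\Lambda$, we can write $U_e=e^{i\ep A_e}$ with $A_e\in\g$ and $|A_e|\leq M$ for the links of $\Lambda$. We set $F=\dd A$.

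The map $A\mapsto\dd A$ identifies 1-forms vanishing on the staircase tree with the space $\VV_\Lambda$ of exact 2-forms on $\Lambda$. Let $\BB\subset\VV_\Lambda$ be the set where all $|A_e|\leq M$. We also regard $\Lambda$ as a fundamental domain for $\TT_R$.

\begin{prop}\label{prop: comparison}
For every measurable function $b\geq0$ on $\VV_\Lambda$,
$$\EE\left(b(F)\mathbf{1}_\GG\right)\leq e^{CR^{d-1}\log R}\,\nu_R\left(b(F|_\Lambda)\right)$$
\end{prop}

\begin{proof}
Both sides are unchanged if $b$ is averaged over conjugation. So we may assume that $b$ is invariant, and then $b(F)\mathbf{1}_\GG$ is gauge invariant. Write $w_\Lambda(F)=\prod_{p\subset\Lambda}w(F_p)$. We compare both sides with
$$[b]=\int_\BB b\,w_\Lambda\,dF\Big/\int_\BB w_\Lambda\,dF$$

\textit{The gauge theory.} Condition on the exterior links, by which we mean those with no endpoint in $\Lambda$. We may assume that they extend to a configuration in $\GG$. Putting this configuration in the axial gauge of $\Lambda'$, we may also assume that the exterior links in $\Lambda'$ are within $C\ep R^{k_0+1}$ of $1$. Now use the gauge freedom at the sites of $\Lambda$ to set to $1$ the staircase tree of $\Lambda$ and one link joining its corner to $\Lambda'\setminus\Lambda$.

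Each remaining link $e$ with an endpoint in $\Lambda$ forms a loop of length $O(R)$ in $\Lambda'$ together with gauge-fixed and exterior links. On $\GG$ the holonomy of any such loop is within $C\ep R^{k_0+2}$ of $1$. Thus on $\GG$ all remaining links are of the form $e^{i\ep A_e}$ with $|A_e|\leq M$.

We restrict both the numerator and the denominator of the conditional expectation to this region, and drop $\mathbf{1}_\GG$. This can only increase the ratio. In this region the Haar measure of a link is $\mathrm{const}\cdot\ep^D(1+O(\ep M))\,dA_e$. For $p\subset\Lambda$ we have $(U_p-1)/\ep=iF_p+O(\ep M^2)$, and hence
$$w_{\ep,s}(U_p)=w(F_p)(1+O(\ep M^3))$$
The product of these $O(R^d)$ error factors is bounded above and below. The $O(R^{d-1})$ other plaquettes which involve the integration variables have weights between $(CM)^{-2sN}$ and $1$. Therefore
$$\EE(b(F)\mathbf{1}_\GG)\leq e^{CR^{d-1}\log R}\,[b]$$

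\textit{The linearized model.} Under $\nu_R$, the restriction $F|_\Lambda$ has density proportional to $w_\Lambda I$. Here $I(F)$ is the integral of $\prod_{p\not\subset\Lambda}w$ over the fiber of $\VV\ra\VV_\Lambda$.

The kernel of this map is $\VV_0\otimes\g$, where $\VV_0$ is a space of real functions on the $O(R^{d-1})$ plaquettes outside $\Lambda$. Use as coordinates on the fibers a set of plaquettes giving a minor of maximal absolute value for $\VV_0$. Then $I\leq C^{R^{d-1}}$ by proposition \ref{prop: integrability}.

By Cramer's rule, on $\VV_0$ the other plaquettes are combinations of the chosen ones with coefficients in $[-1,1]$. For $F\in\BB$, extending $A$ by zero gives a point of the fiber with all entries at most $4M$. Varying each coordinate in a unit ball around this point, we get $I(F)\geq e^{-CR^{d-1}\log R}$. Consequently,
$$[b]\leq e^{CR^{d-1}\log R}\,\nu_R(b(F|_\Lambda))\big/\nu_R(F|_\Lambda\in\BB)$$
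Finally, $|A_e|\leq dR\max_p|F_p|$ and $\nu_R(|F_p|^2)\leq C$, so the denominator tends to $1$.
\end{proof}

\subsection{Proof of theorem \ref{thm: main}.}
First consider sequences $\ep,\ell,L,R$ satisfying (\ref{range}), with $\ell\ra\infty$ and $R\geq\ell^{4d}$, along which the law of $\Phi$ converges to some $\sP$. We claim that (\ref{main limit}) holds with the constants (\ref{isotropy}).

Let $\Lambda_0$ be the set of sites $x$ for which a cube of side $C\ell$ centered at $x$, containing the support of $f_{\ell,x}$, lies in $\Lambda$. Then $|\Lambda_0|/R^d\ra1$. Set
$$S(F)=|\Lambda_0|^{-1}\sum_{x\in\Lambda_0}e^{i\langle F,f_{\ell,x}\rangle}$$
By propositions \ref{prop: empirical}, \ref{prop: comparison}, for every $\delta>0$,
$$\PP\left(\GG,\ |S(F)-e^{-\sigma(f)/4}|>\delta\right)\leq e^{CR^{d-1}\log R-cR^{d-1/4}}\ra0$$
Together with (\ref{good event}), this gives $\EE(S(F)\mathbf{1}_\GG)\ra e^{-\sigma(f)/4}$.

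Let $\FF^x$ be the curvature transported to $x$ instead of the origin. Passing to the axial gauge conjugates $\FF^x$ by one element of $G$. Its law is invariant under conjugation both before and after this, so the two laws coincide. By translation invariance, each $\langle\FF^x,f_{\ell,x}\rangle$, computed in the axial gauge, has the law of $\langle\FF,f_\ell\rangle$.

On $\GG$, in the axial gauge, parallel transports along paths of length $O(\ell)$ in $\Lambda$ are $1+O(\ep\ell M)$. Thus $\FF_p^x=F_p+O(\ep\ell M^2)$, and
\be |\langle\FF^x,f_{\ell,x}\rangle-\langle F,f_{\ell,x}\rangle|\leq C\ep M^2\ell^{1+d/2}\ra0 \label{transport error}\ee
Averaging over $x\in\Lambda_0$, we get $\EE\,e^{i\langle\FF,f_\ell\rangle}\ra e^{-\sigma(f)/4}$, as claimed.

Next, the constants do not depend on $\sP$. Let $\sP,\sP'$ be the limits along sequences $R,R'$. Take $\ell=\min(R,R')^{1/(4d)}$, $\ep=\max(R,R')^{-k_1}$ and any even $L\geq1/\ep$. The claim applies to this one sequence of gauge theories with either $R$ or $R'$. So the two functionals $\sigma$ coincide, and hence so do the two forms $\bar a$.

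Finally, set $\kappa=1/(5dk_1)$. For $\ep,\ell,L$ as in the theorem, $R=\lceil\ell^{4d}\rceil$ eventually satisfies (\ref{range}). Every subsequence has a further subsequence along which the law of $\Phi$ converges, and along it (\ref{main limit}) holds with the same constants. This proves the theorem. \qed

\section{Examples and consequences}\label{sec: examples}

\subsection{One flavour for $U(1)$.}
For $N=N_b=1$ the plaquette weight is the Poisson kernel, and $w(X)=(1+X^2)^{-1}$ is the Cauchy weight. A single plaquette has no variance, which is the origin of the Cauchy limit for $d=2$. For $d\geq3$ the Bianchi identity restores the variance by (\ref{coercivity}), and the limit is the Maxwell field.

\subsection{The coupling constants.}
By homogeneity, $\sum_p\tr\Phi_p$ has under $\nu_R$ the Gamma distribution with parameter $nNs-\frac12\dim\VV$. Also, $\dim\VV/n\ra2D/d$. By symmetry and proposition \ref{prop: one plaquette}, $\sE\,\Phi_p$ is the scalar matrix $s-D/(Nd)$. Taking $\chi=0$ in (\ref{abar}), we find that the constants which occur in (\ref{free action}) satisfy
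$$0<\beta_i\leq N_b-\frac{\dim G}{Nd}$$
Thus they are strictly smaller than the value $N_b$ obtained by expanding (\ref{linear weight}) to second order.

\subsection{Divergence of the correlation length.}
For $d\geq3$ the symbol of $\Pi$ is not a polynomial. So there are real test 2-forms $\phi,\phi'$, supported in disjoint closed cubes, with $\int\langle\phi,\Pi\phi'\rangle\neq0$.

Let $X$ be the projection to $\g$ of $\sum_p\FF_p(\phi_\ell)_p$, with the curvature transported to a site in the first rescaled cube. Define $X'$ likewise from $\phi'$. Then $O=e^{-|X|^2}$ and $O'=e^{-|X'|^2}$ are bounded gauge invariant observables, supported at a distance of order $\ell$ from each other.

By the estimate (\ref{transport error}), moving both base points to the origin does not change the limit law of $(O,O')$. For centered jointly Gaussian $x,y$ with variances $a,b$ and covariance $c$, the mean of $e^{-x^2-y^2}$ is $((1+2a)(1+2b)-4c^2)^{-1/2}$. So by theorem \ref{thm: main} the covariance of $O$ and $O'$ has a positive limit. Taking $\ell=\ep^{-\kappa}$, we see that gauge invariant correlations of order one persist over distances of order $\ep^{-\kappa}$.

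\section{Final remarks}

We have shown that for $d\geq3$ and $N_b\geq N$ the critical point of the Budczies-Zirnbauer model is described by the free Yang-Mills field. The Gaussian mixture gives the form of the limit, and the log-concavity of the dual model makes its coefficients deterministic and symmetric.

The following questions are left open.
\begin{itemize}
\item For $N\geq2$, continue the analysis from the scale $\ep^{-\kappa}$ to the scale of the non-abelian interaction, and compare the result with the continuum limit of the Wilson action. We did not try to optimize $\kappa$.
\item Treat $N_b<N$, for instance the case $G=SU(2)$, $N_b=1$ simulated in \cite{BLW2}. The Wishart law then has no log-concave density, and section \ref{sec: concentration} does not apply.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Biskup} M. Biskup, \textit{Reflection positivity and phase transitions in lattice spin models}, Lecture Notes in Math. 1970, Springer (2009) 1--86.
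\bibitem{BK} M. Biskup, R. Koteck\'y, \textit{Phase coexistence of gradient Gibbs states}, Probab. Theory Related Fields 139 (2007) 1--39.
\bibitem{BSp} M. Biskup, H. Spohn, \textit{Scaling limit for a class of gradient fields with nonconvex potentials}, Ann. Probab. 39 (2011) 224--251.
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \textit{Concentration inequalities}, Oxford University Press (2013).
\bibitem{BLW1} B. B. Brandt, R. Lohmayer, T. Wettig, \textit{Induced QCD I: Theory}, arXiv:1609.06466.
\bibitem{BLW2} B. B. Brandt, R. Lohmayer, T. Wettig, \textit{Induced QCD II: Numerical results}, arXiv:1904.04351.
\bibitem{BrS} D. Brydges, T. Spencer, \textit{Fluctuation estimates for sub-quadratic gradient field actions}, J. Math. Phys. 53 (2012) 095216.
\bibitem{BCS} S. Buchholz, C. Cotar, F. Schweiger, \textit{Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian Free Field}, arXiv:2608.14526.
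\bibitem{BZ} J. Budczies, M. R. Zirnbauer, \textit{Howe duality for an induced model of lattice $U(N)$ Yang-Mills theory}, arXiv:math-ph/0305058.
\bibitem{Ch1} S. Chatterjee, \textit{The leading term of the Yang-Mills free energy}, J. Funct. Anal. 271 (2016) 2944--3005.
\bibitem{Ch2} S. Chatterjee, \textit{A scaling limit of $SU(2)$ lattice Yang-Mills-Higgs theory}, arXiv:2401.10507.
\bibitem{DN} N. V. Dang, E. Nohra, \textit{The Yang-Mills measure on compact surfaces as a universal scaling limit of lattice gauge models}, arXiv:2602.08591.
\bibitem{Driver} B. K. Driver, \textit{Convergence of the $U(1)_4$ lattice gauge theory to its continuum limit}, Comm. Math. Phys. 110 (1987) 479--501.
\bibitem{Dubuc} S. Dubuc, \textit{Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier 27 (1977) 135--165.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, \textit{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978) 1--34.
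\bibitem{Gross} L. Gross, \textit{Convergence of $U(1)_3$ lattice gauge theory to its continuum limit}, Comm. Math. Phys. 92 (1983) 137--162.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \textit{Homogenization of differential operators and integral functionals}, Springer (1994).
\bibitem{KM} V. A. Kazakov, A. A. Migdal, \textit{Induced QCD at large $N$}, arXiv:hep-th/9206015.
\bibitem{LL} G. F. Lawler, V. Limic, \textit{Random walk: a modern introduction}, Cambridge University Press (2010).
\bibitem{LN} T. Lemoine, E. Nohra, \textit{Universality of two-dimensional Markovian holonomy fields}, arXiv:2608.15923.
\bibitem{Maurey} B. Maurey, \textit{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991) 188--197.
\bibitem{MO} J.-C. Mourrat, F. Otto, \textit{Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments}, J. Funct. Anal. 270 (2016) 201--228.
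\bibitem{Prekopa} A. Pr\'ekopa, \textit{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973) 335--343.
\bibitem{Sheffield} S. Sheffield, \textit{Random surfaces}, Ast\'erisque 304 (2005).
\end{thebibliography}

\end{document}
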